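\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Neumann and Steklov eigenvalues: a short proof]
{A short proof of the comparison between Neumann and Steklov eigenvalues on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henrot and Michetti proved that the ratio
$F(\Omega)=|\Omega|\mu_1(\Omega)/P(\Omega)\sigma_1(\Omega)$ of the normalized first
Neumann and Steklov eigenvalues of a plane convex domain lies between
$\pi^2/(6\sqrt[3]{18})$ and $9.04$. We give a short proof, which yields the better
bounds $\pi^2/12$ and $2+4\sqrt2$. It involves no numerical computation, and the
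Payne--Weinberger inequality is the only estimate quoted. We then give short proofs
of the asymptotics and of the bounds for thin convex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, connected, open Lipschitz set, with area
$|\Omega|$, perimeter $P(\Omega)$, diameter $D(\Omega)$ and outer unit normal $\nu$.
The Steklov and Neumann problems on $\Omega$ are, respectively,
\[
\begin{cases}
\Delta v=0 & \text{in }\Omega,\\
\partial_\nu v=\sigma v & \text{on }\partial\Omega,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta u=\mu u & \text{in }\Omega,\\
\partial_\nu u=0 & \text{on }\partial\Omega.
\end{cases}
\]
Each has a discrete spectrum starting at $0$. The first positive eigenvalues are
\begin{equation}\label{eVar}
\sigma_1(\Omega)=\min_u\frac{\int_\Omega|\nabla u|^2dx}
{\min_{c\in\R}\int_{\partial\Omega}(u-c)^2ds},
\qquad
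\mu_1(\Omega)=\min_u\frac{\int_\Omega|\nabla u|^2dx}
{\min_{c\in\R}\int_{\Omega}(u-c)^2dx},
\end{equation}
where $u$ ranges over the non-constant functions of $H^1(\Omega)$.

Kuttler and Sigillito \cite{KS68} bounded $\sigma_1$ from below in terms of $\mu_1$
on star-shaped sets; see \cite{Be21}, \cite{HS20} for extensions. Henrot and Michetti
\cite{HM22} studied the scale invariant functional
\[
F(\Omega)=\frac{\mu_1(\Omega)|\Omega|}{\sigma_1(\Omega)P(\Omega)}.
\]
They showed that its infimum among Lipschitz sets is $0$ and its supremum is
$+\infty$, whereas for convex sets
\begin{equation}\label{eHM}
0.627\ldots=\frac{\pi^2}{6\sqrt[3]{18}}\le F(\Omega)\le 9.04,
\end{equation}
see \cite[Theorem 1.3]{HM22}. Our aim is a simple proof of \eqref{eHM}. It takes up
Section \ref{sB} and improves both constants.

\begin{theorem}\label{tMain}
Every bounded convex open set $\Omega\subset\R^2$ satisfies
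\[
0.822\ldots=\frac{\pi^2}{12}\le F(\Omega)\le 2+4\sqrt2=7.656\ldots
\]
\end{theorem}

The only earlier proof of \eqref{eHM} that we know is the original one. Its lower
bound uses linear test functions and the Payne--Weinberger inequality \cite{PW60}:
\begin{equation}\label{ePW}
\mu_1(\Omega)\ge\frac{\pi^2}{D(\Omega)^2}
\qquad\text{for every bounded convex open set }\Omega.
\end{equation}
It separates two ranges of $P(\Omega)/D(\Omega)$, and in one of them it relies on a
theorem of Sachs \cite{S60} on moments of inertia of convex curves. We keep
\eqref{ePW} and one of the test functions of \cite{HM22}, the coordinate along a
diameter. An elementary estimate (Lemma \ref{lArc}), which we have not found in the
literature, shows that this function suffices for all convex sets.

The upper bound in \cite{HM22} starts from the Kuttler--Sigillito inequality, with
the origin at the center of a largest inscribed disk. The resulting expression is
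controlled by an estimate of $\mu_1$ in terms of width and area, inequalities of
Bonnesen and Kubota, the width--diameter--inradius diagram \cite{H00}, a study of the
roots of a family of quartics, and a numerical maximization. We use the same
integration by parts as Kuttler and Sigillito, but put the origin at the
\emph{centroid}. Linear functions then have mean zero, and all these steps are
replaced by two short computations (Lemma \ref{lCen}). The second one reproves the
planar case of a bound of Kannan, Lov\'asz and Simonovits \cite{KLS95} for the radius
of a convex body in terms of its second moments.

Section \ref{sT}, which is not needed for Theorem \ref{tMain}, deals with thin
domains. Let $h^+,h^-$ be non negative concave functions on $(0,1)$ with
$h:=h^++h^-\not\equiv0$, and let
\begin{equation}\label{eThin}
\Omega_\epsilon=\{(x_1,x_2):\ 0<x_1<1,\ -\epsilon h^-(x_1)<x_2<\epsilon h^+(x_1)\}.
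\end{equation}
Write $\mu_1(h)$ and $\sigma_1(h)$ for the first positive eigenvalues of
$-(hv')'=\mu hv$ and $-(hv')'=\sigma v$ on $(0,1)$, with $hv'=0$ at both ends, in the
weak sense. The next statement contains Theorems 1.1 and 1.2 of \cite{HM22}.

\begin{theorem}\label{tThin}
With this notation,
\[
\lim_{\epsilon\to0}F(\Omega_\epsilon)=F(h):=\frac{\mu_1(h)\int_0^1h\,dx}{\sigma_1(h)},
\qquad\text{and}\qquad \frac{\pi^2}{12}\le F(h)\le2 .
\]
\end{theorem}

This result is known. The upper bound is $4$ in \cite{HM22}, and the sharp value $2$
is due to Acampora, Amato and Cristoforoni \cite{AAC23}, as is the idea of
transforming one Sturm--Liouville problem into the other. Section \ref{sO} records
what remains open.

\section{Convex case: bounds for $F(\Omega)$}\label{sB}

In this section $\Omega\subset\R^2$ is bounded, open and convex, and we write $P$,
$D$, $\mu_1$, $\sigma_1$ without the argument $\Omega$. We need one lemma for each
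bound.

\begin{lemma}\label{lArc}
Suppose that $(0,0)$ and $(D,0)$ are the endpoints of a diameter of $\Omega$. Then
\[
\int_{\partial\Omega}(x_1-c)^2ds\ge\frac{PD^2}{12}\qquad\text{for every }c\in\R.
\]
\end{lemma}

\begin{proof}
The two endpoints cut $\partial\Omega$ into two arcs. It is enough to prove the
inequality on each arc, with its length $L$ in place of $P$. Up to a reflection, the
arc is the graph of a concave function vanishing at $0$ and $D$. Let $(X(s),Y(s))$,
$0\le s\le L$, be its parametrization by arc length, starting at the origin. Then
$(X',Y')=(\cos\theta,\sin\theta)$ a.e., where $\theta$ is non increasing with values
in $[-\pi/2,\pi/2]$. We claim that
\begin{equation}\label{eClaim}
X(s)\le s\cos\theta(s)\qquad\text{for }0<s\le L/2 .
\end{equation}
If $\theta(s)\ge0$, this holds because $\cos\theta\le\cos\theta(s)$ on $(0,s)$. If
$\theta(s)<0$, then
\[
Y(s)=\int_s^L|\sin\theta(t)|\,dt\ge(L-s)|\sin\theta(s)|\ge s|\sin\theta(s)|,
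\]
and \eqref{eClaim} follows from $X(s)^2+Y(s)^2\le s^2$.

By \eqref{eClaim} we have $X\le sX'$ a.e., so $X(s)/s$ is non decreasing on
$(0,L/2]$. The same argument applies from the other end of the arc. Hence, for
$0\le s\le L/2$,
\[
X(s)\le\frac{2s}{L}X(L/2),\qquad D-X(L-s)\le\frac{2s}{L}\big(D-X(L/2)\big).
\]
Adding these gives $X(L-s)-X(s)\ge D(1-2s/L)$. We pair $s$ with $L-s$ and use
$(a-c)^2+(b-c)^2\ge\frac12(a-b)^2$ to obtain
\[
\int_0^L(X(s)-c)^2ds\ge\frac{D^2}{2}\int_0^{L/2}\Big(1-\frac{2s}{L}\Big)^2ds
=\frac{LD^2}{12}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lCen}
Suppose that $\int_\Omega x\,dx=0$. Then
\begin{enumerate}
\item[(i)] $z\cdot\nu(z)\ge|\Omega|/P$ for a.e. $z\in\partial\Omega$;
\item[(ii)] $|z|^2\le8/\mu_1$ for every $z\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\ell(x)=(z-x)\cdot\nu(z)$ is positive on $\Omega$ by convexity, and
its mean value is $z\cdot\nu(z)$. Its level lines meet $\Omega$ in segments of length
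at most $D\le P/2$, so $|\Omega\cap\{\ell\le t\}|\le tP/2$ for $t\ge 0$. Therefore
\[
|\Omega|\,z\cdot\nu(z)=\int_0^\infty|\Omega\cap\{\ell>t\}|\,dt
\ge\int_0^{2|\Omega|/P}\Big(|\Omega|-\frac{tP}{2}\Big)dt=\frac{|\Omega|^2}{P}.
\]

(ii) By convexity, the vector field $W(x)=(2x\cdot z+|z|^2)^2\,(x-z)$ satisfies
$W\cdot\nu\ge0$ on $\partial\Omega$. Thus
\[
\operatorname{div}W=16(x\cdot z)^2+4|z|^2\,x\cdot z-2|z|^4
\]
has a non negative integral over $\Omega$. The function $x\mapsto x\cdot z$ has mean
zero. Using it also as a test function for $\mu_1$, we get
\[
|z|^4|\Omega|\le8\int_\Omega(x\cdot z)^2dx\le\frac{8}{\mu_1}|z|^2|\Omega|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
We choose the coordinates separately for the two bounds.

\noindent{\bf Lower bound.} Place $\Omega$ as in Lemma \ref{lArc}. The test function
$u=x_1$ in \eqref{eVar} gives
\begin{equation}\label{eSig}
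\sigma_1\le\frac{12|\Omega|}{PD^2}.
\end{equation}
Hence $F(\Omega)\ge\mu_1D^2/12\ge\pi^2/12$ by \eqref{ePW}.

\noindent{\bf Upper bound.} Place the centroid of $\Omega$ at the origin. Let $u$
minimize the Steklov quotient in \eqref{eVar}. After adding a constant and
rescaling, we may assume $\int_\Omega u\,dx=0$ and $\int_\Omega|\nabla u|^2dx=1$.
Then \eqref{eVar} gives
\[
\int_{\partial\Omega}u^2ds\ge\frac1{\sigma_1},\qquad\int_\Omega u^2dx\le\frac1{\mu_1}.
\]
We apply in turn Lemma \ref{lCen}(i), the divergence theorem, and the Cauchy--Schwarz
inequality together with Lemma \ref{lCen}(ii):
\begin{align*}
\frac{|\Omega|}{P\sigma_1}\le\int_{\partial\Omega}u^2\,x\cdot\nu\,ds
&=2\int_\Omega u^2dx+2\int_\Omega u\,x\cdot\nabla u\,dx\\
&\le\frac2{\mu_1}+2\sqrt{\frac8{\mu_1}}\sqrt{\frac1{\mu_1}}
=\frac{2+4\sqrt2}{\mu_1}.
\end{align*}
Multiplying by $\mu_1$ completes the proof.
\end{proof}

\begin{remark}
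For a bounded convex open set in $\R^n$ the same proof gives
$F(\Omega)\le n+2\sqrt{n(n+2)}$. Indeed (i) is unchanged, because hyperplane sections
have measure at most $P/2$, and the field $(n\,x\cdot z+|z|^2)^2(x-z)$ gives (ii)
with $n(n+2)$ in place of $8$.
\end{remark}

\section{Convex case: thin domains and bounds for $F(h)$}\label{sT}

We work on the fixed convex set $\Omega_1$, given by \eqref{eThin} with $\epsilon=1$.
The functions of $H^1(\Omega_1)$ that do not depend on $x_2$ form the space
\[
V=\Big\{v\in H^1_{\rm loc}(0,1):\ \int_0^1(v^2+v'^2)h\,dx<\infty\Big\}.
\]
For $v\in V$ we have $\int_{\partial\Omega_1}v^2|\nu_2|\,ds=2\int_0^1v^2dx$. Since
$H^1(\Omega_1)$ maps compactly into $L^2(\Omega_1)$ and $L^2(\partial\Omega_1)$, the
space $V$ embeds compactly in $L^2(h\,dx)$ and $L^2(0,1)$. So both Sturm--Liouville
problems have discrete spectrum, even if $h$ vanishes at an endpoint, and
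\begin{equation}\label{eVar1}
\sigma_1(h)=\min_v\frac{\int_0^1v'^2h\,dx}{\min_c\int_0^1(v-c)^2dx},\qquad
\mu_1(h)=\min_v\frac{\int_0^1v'^2h\,dx}{\min_c\int_0^1(v-c)^2h\,dx},
\end{equation}
over non-constant $v\in V$. In \cite{HM22} the infima are taken over $H^1(0,1)$. The
values are the same, since dilations about a point of $\Omega_1$ show that $H^1(0,1)$
is dense in $V$.

\begin{lemma}\label{lLim}
As $\epsilon\to0$, we have $\sigma_1(\Omega_\epsilon)/\epsilon\to\sigma_1(h)/2$ and
$\mu_1(\Omega_\epsilon)\to\mu_1(h)$.
\end{lemma}

\begin{proof}
The map $(x_1,x_2)\mapsto(x_1,\epsilon x_2)$ sends $\Omega_1$ onto $\Omega_\epsilon$.
It multiplies arc length on $\partial\Omega_1$ by
$w_\epsilon=(\nu_2^2+\epsilon^2\nu_1^2)^{1/2}$, which decreases uniformly to
$w_0=|\nu_2|$. For $u\in H^1(\Omega_1)$ put
\[
E_\epsilon(u)=\int_{\Omega_1}\big((\partial_1u)^2+\epsilon^{-2}(\partial_2u)^2\big)dx,
\qquad
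N_\epsilon(u)=\min_c\int_{\partial\Omega_1}(u-c)^2w_\epsilon\,ds .
\]
Then \eqref{eVar} and \eqref{eVar1} read
\[
\frac{\epsilon}{\sigma_1(\Omega_\epsilon)}=\max\{N_\epsilon(u):E_\epsilon(u)\le1\},
\qquad
\frac2{\sigma_1(h)}=\max\{N_0(v):v\in V,\ E_1(v)\le1\}.
\]
The first maximum is at least the second, because $N_\epsilon\ge N_0$ and
$E_\epsilon=E_1$ on $V$.

Conversely, for $\epsilon\le1$ let $u_\epsilon$ attain the first maximum and have
mean zero in $\Omega_1$. These functions are bounded in $H^1(\Omega_1)$ by the
Poincar\'e inequality. Hence any sequence $\epsilon\to0$ has a subsequence along which
$u_\epsilon$ converges to some $v$, weakly in $H^1(\Omega_1)$ and strongly in
$L^2(\Omega_1)$ and $L^2(\partial\Omega_1)$. From
$\|\partial_2u_\epsilon\|_{L^2}\le\epsilon$ and $E_1(u_\epsilon)\le1$ we get $v\in V$
and $E_1(v)\le1$. Choosing for $c$ the constant that is optimal in $N_0(v)$, we find
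\[
\limsup N_\epsilon(u_\epsilon)\le N_0(v)\le\frac{2}{\sigma_1(h)} .
\]
This proves the first limit. For the second, replace both $N_\epsilon(u)$ and
$N_0(u)$ by $\min_c\int_{\Omega_1}(u-c)^2dx$. The two maxima become
$1/\mu_1(\Omega_\epsilon)$ and $1/\mu_1(h)$, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tThin}]
Since $|\Omega_\epsilon|=\epsilon\int_0^1h\,dx$ and $P(\Omega_\epsilon)\to2$, Lemma
\ref{lLim} gives $F(\Omega_\epsilon)\to F(h)$.

\noindent{\bf Lower bound.} Apply Theorem \ref{tMain} to $\Omega_\epsilon$ and let
$\epsilon\to0$.

\noindent{\bf Upper bound.} By homogeneity we may assume $\int_0^1h\,dx=1$. Then
$H(x)=\int_0^xh\,dt$ is a $C^1$ diffeomorphism of $(0,1)$. We claim that
\begin{equation}\label{eH}
h(x)^2\le2h(H(x))\qquad\text{for }0<x<1.
\end{equation}
Replacing $h$ by $h(1-\cdot)$ and $x$ by $1-x$ if necessary, we may assume
$H(x)\le x$. By concavity, $h(t)\ge t\,h(x)/x$ for $0<t\le x$. Integrating gives
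$H(x)\ge xh(x)/2$, and the choice $t=H(x)$ then gives \eqref{eH}.

Let $v$ be a minimizer for $\sigma_1(h)$ in \eqref{eVar1}, and let $u=v\circ H$. For
every $c$ we have $\int_0^1(u-c)^2h\,dx=\int_0^1(v-c)^2dx$, while by \eqref{eH}
\[
\int_0^1u'^2h\,dx=\int_0^1v'(H)^2h^3dx\le2\int_0^1v'(H)^2h(H)H'\,dx
=2\int_0^1v'^2h\,dx .
\]
Thus $u\in V$ and $\mu_1(h)\le2\sigma_1(h)$.
\end{proof}

\section{The Blaschke--Santal\'o diagram and an open problem}\label{sO}

Consider the points $(x,y)=(\sigma_1(\Omega)P(\Omega),\mu_1(\Omega)|\Omega|)$ for
plane convex sets $\Omega$. By Theorem \ref{tMain}, they lie in the sector
$\frac{\pi^2}{12}x\le y\le(2+4\sqrt2)x$. The numerical experiments of \cite{HM22}
point to a narrower one.

\begin{conjecture}[Henrot--Michetti \cite{HM22}]
On bounded convex open subsets of the plane, $F$ takes its values in $[1,2]$.
\end{conjecture}

We prove neither half of this conjecture. The two inequalities behind our lower bound
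are both sharp, but along different thin domains. For \eqref{ePW} one takes
$h\equiv1$. For \eqref{eSig} one takes $h=6x(1-x)$, which has $\sigma_1(h)=12$ (see
\cite{T65}), and applies Lemma \ref{lLim}. The bound $F\ge1$ therefore cannot be
reached by improving the constant in either of them.

\end{document}
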